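\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{An elementary proof of the blow-up criterion\\
for the anisotropic curvature flow of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three immersed planar curves which join fixed endpoints to a
triple junction and move by anisotropic curvature. Kr\"oner, Novaga and
Pozzi proved that the flow can stop in finite time only if a length
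degenerates or the curvature is unbounded in $L^2$. We give a short proof
of their theorem. A change of the tangent angles makes all boundary
conditions linear, and the result then follows from an eigenfunction
expansion and one contraction argument.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the gradient flow of the anisotropic length of a planar
network with one triple junction and three fixed endpoints. Our purpose is
to determine by elementary means what can prevent the flow from continuing.

For the Euclidean length, local existence goes back to Bronsard and Reitich
\cite{BR}. Mantegazza, Novaga and Tortorelli \cite{MNT} showed that the
flow continues while the lengths stay away from zero and the curvature
stays bounded in $L^2$; see \cite{MNPS} for a survey. Kr\"oner, Novaga and
Pozzi \cite[Theorem~5.1]{KNP} obtained the same criterion for every smooth
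elliptic anisotropy. They solve the flow in H\"older spaces by Solonnikov's
theory of parabolic systems \cite{Sol}. To restart it, they estimate two
derivatives of the curvature, which requires a long analysis of boundary
terms. Further results on the anisotropic flow can be found in
\cite{BK,GNP}.

In the isotropic case, G\"o{\ss}wein, Menzel and Pluda \cite{GMP} avoided
the curvature estimates by solving the flow for data in $W^{2-2/p}_p$, on a
time interval controlled by the data. The work then moves to the local
theory. It uses Solonnikov's $L^p$ estimates with their complementary
conditions, nonlinear boundary conditions in fractional trace spaces, and a
reparametrization argument to compare an arbitrary solution with the
constructed one.

Our main result, Theorem~\ref{main}, is the criterion of \cite{KNP} in a
slightly stronger form, with a full limit at the maximal time. As in
\cite{GMP}, we deduce it from a uniform existence time. Our local theory,
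however, needs none of the tools just listed, and no theorem on parabolic
equations is quoted. We use the spectral theorem for an operator with
compact resolvent, the contraction principle and the implicit function
theorem. The same argument gives existence, uniqueness and smoothness of a
maximal solution for initial networks of class $H^2$
(Theorem~\ref{geo}).

The obstacle to such a proof is the nonlinearity of the junction
conditions. We take as unknowns the three tangent angles and the three
lengths, so that the $L^2$ norm of the curvature becomes an $H^1$ seminorm.
The triples of angles allowed at the junction form a curve in $\R^3$ which
is a graph over each coordinate axis. This yields global coordinates in
which the junction conditions are two homogeneous Dirichlet conditions and
one homogeneous Neumann condition, and in which the principal part of the
equation is symmetric (Lemma~\ref{flat}). The flow thus becomes a
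quasilinear equation with fixed domain in a Hilbert space, whose natural
space of initial data is exactly $H^1$.

This change of variables appears to be new for network flows, although it
is in the spirit of the adapted coordinates used for harmonic maps with
free boundary. The other ingredients are known. Angles and lengths are the
unknowns in the work of Kagaya, Mizuno and Takasao \cite{KMT} on networks
with time-dependent surface tensions (see also \cite{KL}); there the
boundary conditions remain nonlinear and are handled by Schauder theory for
systems. Our fixed point argument is a Hilbert space instance of the
maximal regularity method of Cl\'ement and Li \cite{CL}. Smoothness comes
from Angenent's parameter trick \cite{An}, which is also used in \cite{GMP}.

\smallskip

Section~\ref{sec:prel} sets up the problem and introduces the new unknowns.
In Section~\ref{sec:ste} we solve the resulting equation for a short time.
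We return to networks in Section~\ref{sec:max} and prove the blow-up
criterion in Section~\ref{sec:main}. An interpolation inequality is
recorded in the Appendix.

\section{Notation and preliminaries}\label{sec:prel}

Let $I=[0,1]$ and let $\perp$ be the counterclockwise rotation by a right
angle. Put $\tau(\theta)=(\sin\theta,-\cos\theta)$ and $\nu=\tau^\perp$, so
that $\tau'=\nu$ and $\nu'=-\tau$. A regular curve $u\in H^2(I;\R^2)$ has
an angle $\theta\in H^1(I)$, defined up to a multiple of $2\pi$ by
$u_x=|u_x|\tau(\theta)$. Its curvature is $\kappa=\theta_x/|u_x|$ and its
length is $L(u)$. As in \cite{KNP}, norms of curvatures refer to the
measure $ds=|u_x|\,dx$. All other norms on $I$ refer to $dx$. The index
$i\in\{1,2,3\}$ is read modulo $3$, and we write $\tau^i=\tau(\theta^i)$,
$\nu^i=\nu(\theta^i)$.

\subsection{Anisotropies}

Throughout, $\varphi$ is a smooth elliptic anisotropy, that is, a norm on
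$\R^2$ which is smooth away from the origin and has a uniformly convex
square. The dual norm $\varphi^\circ$ has the same properties (see
\cite[\S2]{CN}). By duality, symmetry and homogeneity, the Cahn--Hoffman
vector $N(\theta)=D\varphi^\circ(\nu(\theta))$ satisfies
\begin{equation}\label{N}
\varphi(N)=1,\qquad N(\theta+\pi)=-N(\theta),\qquad N'=-\mu\tau,
\quad\text{where }\ \mu:=D^2\varphi^\circ(\nu)\tau\cdot\tau>0 .
\end{equation}
The anisotropic curvature is $\kappa_\varphi=\mu(\theta)\kappa$. With
$\psi:=\varphi^\circ(\nu)\mu$, the normal velocity of the flow is
\[
V:=\varphi^\circ(\nu)\kappa_\varphi=\psi(\theta)\kappa .
\]
Both $\mu$ and $\psi$ are smooth, positive and $2\pi$-periodic.

\subsection{The Geometric Problem}

Fix three points $P^1,P^2,P^3\in\R^2$.

\begin{defi}\label{def:sol}
A triple $\sigma$ of regular curves $\sigma^i\in H^2(I;\R^2)$, with angles
$\theta^i$, is an \emph{admissible network} if
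\begin{equation}\label{adm}
\sigma^i(1)=P^i,\qquad \sigma^1(0)=\sigma^2(0)=\sigma^3(0),\qquad
\sum_i N(\theta^i(0))=0 .
\end{equation}
A \emph{geometric solution} starting from $\sigma$ is a family $u(t)$ of
admissible networks, with
$u^i\in C([0,T);H^2)\cap C^\infty((0,T)\times I)$, such that $u(0)=\sigma$
up to an increasing reparametrization and
\[
u^i_t\cdot\nu^i=V^i\qquad\text{on }(0,T)\times I .
\]
It is \emph{maximal} if no geometric solution on a longer time interval
agrees with it on $[0,T)$ up to reparametrization.
\end{defi}

\begin{rem}\label{holder}
In \cite{KNP} the initial curves are of class $C^{2,\alpha}$ and satisfy
further compatibility conditions. The solutions in
\cite[Theorem~5.1]{KNP} belong to
$C^{\frac{2+\alpha}2,2+\alpha}([0,T)\times I)\cap C^\infty((0,T)\times I)$,
so they are geometric solutions in our sense. We call them \emph{H\"older
solutions}. Theorem~\ref{main} also covers solutions which are only assumed
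to be maximal within this class.
\end{rem}

\begin{lemma}\label{energy}
Along a geometric solution the lengths $L(u^i(t))$ are bounded from above.
\end{lemma}

\begin{proof}
We integrate by parts, using \eqref{N} and $\tau\cdot u_t^\perp=-V$:
\[
\frac{d}{dt}\sum_i\int_I\varphi^\circ\big((u^i_x)^\perp\big)\,dx
=\sum_i\Big[N(\theta^i)\cdot(u^i_t)^\perp\Big]_0^1
-\sum_i\int_I\kappa^i_\varphi V^i\,ds .
\]
The boundary terms add up to zero by \eqref{adm}, and
$\kappa_\varphi V\ge0$. So the anisotropic length does not increase, and it
is comparable to the Euclidean one.
\end{proof}

\subsection{The angles at the triple junction}

For $\vartheta\in\R^3$ put
$d_i(\vartheta)=\sin(\vartheta^{i+2}-\vartheta^{i+1})$. Any three vectors
of the plane satisfy $\sum_i\det(a_{i+1},a_{i+2})\,a_i=0$. In particular
\begin{equation}\label{cramer}
\sum_i d_i(\vartheta)\,\tau(\vartheta^i)
=\sum_i d_i(\vartheta)\,\nu(\vartheta^i)=0 .
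\end{equation}

\begin{lemma}\label{curve}
Let $\Gamma$ be a connected component of
$\Sigma=\{\vartheta\in\R^3:\sum_iN(\vartheta^i)=0\}$. Then no $d_i$
vanishes on $\Gamma$, and $\Gamma=g(\R)$ for a smooth curve $g$ with
\begin{equation}\label{g}
g_i'=\frac{d_i(g)}{\mu(g_i)},\qquad \inf_\R|g_i'|>0 .
\end{equation}
Moreover, there are $\omega>0$ and $m\in2\pi\Z^3$ such that
$g(r+\omega)=g(r)+m$ for all $r$.
\end{lemma}

\begin{proof}
The first claim is proved as in \cite[\S3]{GNP}. If $\vartheta\in\Sigma$
and $d_i(\vartheta)=0$, then $N(\vartheta^{i+1})=\pm N(\vartheta^{i+2})$.
Hence $\varphi(N(\vartheta^i))\in\{0,2\}$, contradicting \eqref{N}.

The differential of $\sum_iN(\vartheta^i)$ has columns
$-\mu(\vartheta^i)\tau(\vartheta^i)$, and therefore has rank two on
$\Sigma$. So $\Sigma/2\pi\Z^3$ is a compact one-dimensional manifold, that
is, a finite union of circles. By \eqref{cramer} the periodic vector field
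$(d_i(\vartheta)/\mu(\vartheta^i))_i$ is tangent to $\Sigma$, and by
compactness its entries are bounded away from zero there. An integral curve
$g$ through a point of $\Gamma$ thus covers $\Gamma$ and is periodic modulo
$2\pi\Z^3$.
\end{proof}

By continuity, the junction angles of a geometric solution stay in one
component $\Gamma$. From now on $\Gamma$ and $g$ are fixed, and constants
may depend on them and on $\varphi$.

\subsection{Evolution of angles and lengths}

If the curves have constant speeds $|u^i_x|=L^i$, then
\begin{equation}\label{rec}
u^i(x)=P^i-L^i\int_x^1\tau(\theta^i),\qquad
V^i=\frac{\psi(\theta^i)\,\theta^i_x}{L^i} .
\end{equation}
We now express the remaining velocities through $(\theta,L)$, assuming
$\theta(0)\in\Gamma$. Since $d_3\ne0$ on $\Gamma$, there is a unique
$W\in\R^2$ with $W\cdot\nu^i=V^i$ at $x=0$ for $i=1,2$. By \eqref{cramer},
at $x=0$ we have
\begin{equation}\label{W}
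W\cdot\nu^3=V^3\quad\Longleftrightarrow\quad\sum_id_i(\theta)V^i=0 .
\end{equation}
Define
\begin{equation}\label{lambda}
\Lambda^i=-W\cdot\tau^i(0)-\int_0^1V^i\theta^i_x,\qquad
\lambda^i(x)=(x-1)\Lambda^i-\int_x^1V^i\theta^i_x .
\end{equation}
These are the only number and the only function for which
\begin{equation}\label{lambda2}
\lambda^i_x=\Lambda^i+V^i\theta^i_x,\qquad
\lambda^i(0)=W\cdot\tau^i(0),\qquad\lambda^i(1)=0 .
\end{equation}
Consider the system (compare \cite[\S2.1]{KMT})
\begin{gather}
L^i\theta^i_t=V^i_x+\lambda^i\theta^i_x,\qquad L^i_t=\Lambda^i,\label{sys}\\
\theta\in\Gamma\ \text{ and }\ \sum_id_i(\theta)V^i=0\ \text{ at }x=0,
\qquad\theta_x=0\ \text{ at }x=1 .\label{bc}
\end{gather}

\begin{lemma}\label{equiv}
Let $(\theta,L)\in C([0,T);H^1(I;\R^3)\times(0,\infty)^3)$ be smooth for
$t>0$, and define $u$ by \eqref{rec}. Assume that $u(0)$ is admissible and
$\theta(0,0)\in\Gamma$. Then $u$ is a geometric solution if and only if
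\eqref{sys} and \eqref{bc} hold for $t>0$.
\end{lemma}

\begin{proof}
On each curve $u_x=L\tau$, so for any smooth function $\hat\lambda$
\begin{equation}\label{id}
(u_t-V\nu-\hat\lambda\tau)_x
=(L\theta_t-V_x-\hat\lambda\theta_x)\,\nu
+(L_t+V\theta_x-\hat\lambda_x)\,\tau .
\end{equation}
Let $u$ be a geometric solution and take
$\hat\lambda^i=u^i_t\cdot\tau^i$, so that both sides vanish. At $x=1$ we
have $V^i=\hat\lambda^i=0$. At $x=0$ the common velocity of the curves has
normal components $V^i$, so it equals $W$. By \eqref{W} this proves
\eqref{bc}. Moreover $(L^i_t,\hat\lambda^i)$ satisfies \eqref{lambda2}, and
hence equals $(\Lambda^i,\lambda^i)$. Now \eqref{id} gives \eqref{sys}.

Conversely, assume \eqref{sys} and \eqref{bc}. By \eqref{id} the vector
$u^i_t-V^i\nu^i-\lambda^i\tau^i$ does not depend on $x$. It vanishes at
$x=1$, hence everywhere. In particular $u^i_t(t,0)=W$ for all $i$, so the
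three curves keep a common endpoint. The other conditions in \eqref{adm}
follow from \eqref{rec} and \eqref{bc}.
\end{proof}

\subsection{Straightening the boundary conditions}

By \eqref{g} each $g_i$ is a diffeomorphism of $\R$. Let $h_i$ be its
inverse and let $k_i$ be a primitive of $\psi\mu/h_i'$. Our new unknown is
$y=(z,\ell)\in\R^3\times\R^3$, where $\ell^i=\log L^i$ and
\begin{equation}\label{z}
z_1=\sum_i\frac{k_i(\theta^i)}{L^i},\qquad
z_2=h_2(\theta^2)-h_1(\theta^1),\qquad
z_3=h_3(\theta^3)-h_1(\theta^1).
\end{equation}
In the isotropic case these are, up to normalization,
$\sum_i\theta^i/L^i$, $\theta^2-\theta^1$ and $\theta^3-\theta^1$.

\begin{lemma}\label{flat}
The map $(\theta,L)\mapsto y$ is a diffeomorphism of
$\R^3\times(0,\infty)^3$ onto $\R^6$. Applied at each $x\in I$, it turns
\eqref{bc} into
\begin{equation}\label{bcz}
z_2=z_3=0\ \text{ and }\ (z_1)_x=0\ \text{ at }x=0,\qquad
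z_x=0\ \text{ at }x=1 .
\end{equation}
Let $E=E(y)$ be the Jacobian matrix $\partial\theta/\partial z$, and define
the symmetric positive definite matrices
\[
G=E^{\top}\diag\big(\mu(\theta^i)L^i\big)E,\qquad
K=E^{\top}\diag\Big(\frac{\psi(\theta^i)\mu(\theta^i)}{L^i}\Big)E .
\]
Then $Ke_1$ is a positive multiple of $e_1=(1,0,0)$.
\end{lemma}

\begin{proof}
Given $y$, the last two equations in \eqref{z} say that
\[
\theta=\big(g_1(r),\,g_2(r+z_2),\,g_3(r+z_3)\big)
\quad\text{for some }r\in\R .
\]
Along this curve $\partial_r\theta^i=1/h_i'(\theta^i)$, and by \eqref{g}
\[
\partial_r\sum_i\frac{k_i(\theta^i)}{L^i}
=\sum_i\frac{\psi(\theta^i)\mu(\theta^i)}{L^i}\,(\partial_r\theta^i)^2
\ge c(L)>0 .
\]
So the first equation in \eqref{z} has exactly one solution $r$. It depends
smoothly on $y$, and $\beta:=\partial r/\partial z_1>0$. This proves the
first claim.

Clearly $\theta\in\Gamma$ if and only if $z_2=z_3=0$. At such a point
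$k_i'(\theta^i)=\psi(\theta^i)d_i(\theta)$ by \eqref{g}, and hence
$(z_1)_x=\sum_id_i(\theta)V^i$. Together with $\theta_x=Ez_x$, this gives
\eqref{bcz}.

Finally $Ee_1=\beta\,(1/h_i'(\theta^i))_i$, so the chain rule yields
\[
Ke_1=\beta E^\top\big(k_i'(\theta^i)/L^i\big)_i
=\beta E^\top\nabla_\theta z_1=\beta e_1 .\qedhere
\]
\end{proof}

\section{Short-time existence for the straightened flow}\label{sec:ste}

We shall solve \eqref{sys}, \eqref{bc} in the unknown $y$, for a time which
depends only on the $H^1$ norm of the initial value.

\smallskip
\noindent\textbf{Function spaces.}
We regard $y=(z,\ell)$ as a map $I\to\R^6$ whose last three components are
constant. The spaces
\begin{align*}
\HH_0&=L^2(I;\R^3)\times\R^3,\\
\HH_1&=\{z\in H^1(I;\R^3):z_2(0)=z_3(0)=0\}\times\R^3,\\
\HH_2&=\{z\in H^2(I;\R^3):\eqref{bcz}\text{ holds}\}\times\R^3
\end{align*}
carry the $L^2$, $H^1$ and $H^2$ norms respectively. We set
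\[
Y_T=L^2(0,T;\HH_0),\qquad
X_T=H^1(0,T;\HH_0)\cap C([0,T];\HH_1)\cap L^2(0,T;\HH_2),
\]
and give $X_T$ the sum of the three norms. Finally,
$X_T^0=\{v\in X_T:v(0)=0\}$.

\begin{lemma}\label{structure}
Let $A=G^{-1}K$. For $y$ with values in $\HH_2$, system \eqref{sys} has the
form
\begin{equation}\label{eq}
y_t=\mathcal F(y):=\big(A(y)z_{xx},0\big)+B(y)z_x ,
\end{equation}
where $B$ is a smooth map from $\HH_1$ to the bounded linear operators
$C(I;\R^3)\to\HH_0$. Both $B$ and $DB$ are bounded on bounded sets.
\end{lemma}

\begin{proof}
Put $S=\diag\big(\psi(\theta^i)/(L^i)^2\big)$. Then $A=E^{-1}SE$ and
$(V^i/L^i)_i=SEz_x$, so \eqref{sys} reads
\[
z_t=Az_{xx}+E^{-1}\Big((SE)_xz_x
+\Big(\frac{\lambda^i\theta^i_x}{L^i}\Big)_i
-\frac{\partial\theta}{\partial\ell}\Big(\frac{\Lambda^i}{L^i}\Big)_i\Big),
\qquad \ell^i_t=\frac{\Lambda^i}{L^i} .
\]
The vector $W$ is linear in $z_x(0)$, with coefficients which are smooth in
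$(z_1(0),\ell)\in\R^4$. By \eqref{lambda}, apart from $Az_{xx}$, each
component of the right-hand sides is therefore a finite sum of terms
\[
a\,q\,p,\qquad a\,q\,p(0),\qquad a\,p(0),\qquad
a\int b\,q\,p,\qquad a\,p\int b\,q\,\tilde q .
\]
Here $p,q,\tilde q$ are components of $z_x$, the coefficients $a,b$ are
smooth functions of $(x,y(x),z_1(0))$, and the integrals are over $[0,1]$
or $[x,1]$. Each term is a bounded multilinear function of
$a,b,p\in C(I)$ and $q,\tilde q\in L^2(I)$, with values in $L^2(I)$. In
these spaces $a,b,q,\tilde q$ depend smoothly on $y\in\HH_1$, and they are
bounded on bounded sets together with their derivatives. We obtain $B(y)$
by regarding $p$ as the argument.
\end{proof}

\subsection{Linearized Problem}

Fix $y_0\in\HH_1$ with $\|y_0\|_{H^1}\le M$. The matrices $G_0=G(y_0)$ and
$K_0=K(y_0)$ and their inverses are bounded in $H^1(I)$ in terms of $M$.
For $y=(z,\ell)\in\HH_2$ let
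\[
\mathcal Ay=\big(G_0^{-1}(K_0z_x)_x,\,0\big).
\]

\begin{lemma}\label{linear}
Let $T\le1$, $f\in Y_T$ and $v_0\in\HH_1$. The problem
$v_t-\mathcal Av=f$, $v(0)=v_0$ has a unique solution $v\in X_T$, and
\begin{equation}\label{maxreg}
\|v\|_{X_T}\le C_0\big(\|v_0\|_{H^1}+\|f\|_{Y_T}\big),\qquad C_0=C_0(M).
\end{equation}
\end{lemma}

\begin{proof}
Give $\HH_0$ the equivalent scalar product
$\int_IG_0z\cdot\tilde z+\ell\cdot\tilde\ell$, with norm $|\cdot|_0$. The
space $\HH_1$ is dense and compactly embedded in $\HH_0$. So the closed
form $\mathfrak a(y,\tilde y)=\int_IK_0z_x\cdot\tilde z_x$ on $\HH_1$
defines a nonnegative self-adjoint operator with compact resolvent. Its
domain consists of those $y\in\HH_1$ for which
\[
K_0z_x\in H^1,\qquad (K_0z_x)(1)=0,\qquad (K_0z_x)(0)\cdot e_1=0 .
\]
Since $H^1(I)$ is an algebra and $K_0e_1$ is a positive multiple of $e_1$,
this domain is $\HH_2$, and the operator is $-\mathcal A$. From
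$z_x=K_0^{-1}(K_0z_x)$ we also get
\begin{equation}\label{ell}
\|y\|_{H^2}\le C(M)\big(|\mathcal Ay|_0+\|y\|_{H^1}\big).
\end{equation}

In an orthonormal basis of eigenfunctions the problem splits into scalar
linear ODEs. This gives uniqueness. It also gives existence when $v_0$ and
$f$ have finitely many modes, and in that case
\[
|v_t|_0^2+|\mathcal Av|_0^2+\frac{d}{dt}\mathfrak a(v,v)
=|v_t-\mathcal Av|_0^2=|f|_0^2 .
\]
Integrating in time, and using \eqref{ell} and
$\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+\|v_t\|_{Y_T}$, we obtain \eqref{maxreg}.
Such data are dense in $\HH_1\times Y_T$, so the general case follows.
\end{proof}

\subsection{Fixed point argument}

We write \eqref{eq} as $y_t-\mathcal Ay=\mathcal Q(y)$, where
\[
\mathcal Q(y)=\big((A(y)-A(y_0))z_{xx},0\big)+\tilde B(y)z_x,\qquad
\tilde B(y)p=B(y)p-\big(G_0^{-1}(K_0)_x\,p,0\big).
\]
Since $(K_0)_x\in L^2$, the map $\tilde B$ has the properties stated for
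$B$ in Lemma~\ref{structure}, with bounds depending on $M$. The
coefficients $A(y)$ and $\tilde B(y)$ are continuous in $t$ and depend
smoothly, in the supremum norm, on $y\in C([0,T];\HH_1)$. Hence
$\mathcal Q$ and $\mathcal F$ are smooth maps from $X_T$ to $Y_T$. If
$\zeta$ denotes the first three components of $v$, then
\[
D\mathcal Q(y)v=\big((A(y)-A(y_0))\zeta_{xx}+(DA(y)v)z_{xx},0\big)
+\tilde B(y)\zeta_x+(DB(y)v)z_x .
\]

Let $T\le1$ and $R\ge C_0(M+1)$. The set
\[
\mathcal B=\{y\in X_T:\ y(0)=y_0,\ \|y\|_{X_T}\le R\}
\]
is closed and convex, and it is nonempty by Lemma~\ref{linear}. For
$y\in\mathcal B$ and $v\in X^0_T$ we have at almost every time, with
$C=C(M,R)$,
\begin{align*}
\|\mathcal Q(y)\|_{L^2}&\le C\big(\|y-y_0\|_{L^\infty}\|y\|_{H^2}
+\|y_x\|_{L^\infty}\big),\\
\|D\mathcal Q(y)v\|_{L^2}&\le C\big(\|y-y_0\|_{L^\infty}\|v\|_{H^2}
+\|v\|_{L^\infty}\|y\|_{H^2}+\|v_x\|_{L^\infty}
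+\|v\|_{H^1}\|y_x\|_{L^\infty}\big).
\end{align*}
Now take $L^2$ norms in time. By Lemma~\ref{interp}, the $L^\infty$ factor
in each term contributes a power $T^{1/4}$. Thus, with $C_1=C_1(M,R)$,
\begin{equation}\label{small}
\|\mathcal Q(y)\|_{Y_T}\le C_1T^{1/4},\qquad
\|D\mathcal Q(y)v\|_{Y_T}\le C_1T^{1/4}\|v\|_{X_T} .
\end{equation}
Let $\mathcal Ry$ be the solution given by Lemma~\ref{linear} for
$f=\mathcal Q(y)$ and $v_0=y_0$. If
\begin{equation}\label{T}
C_1T^{1/4}\le\min\Big\{1,\frac1{2C_0}\Big\},
\end{equation}
then \eqref{maxreg} and \eqref{small} show that $\mathcal R$ maps
$\mathcal B$ into itself with Lipschitz constant at most $1/2$. So
\eqref{eq} has exactly one solution in $\mathcal B$. This leads to the
following statement.

\begin{theo}\label{ste}
For every $M>0$ there are $T_M,R_M>0$ such that, for each $y_0\in\HH_1$
with $\|y_0\|_{H^1}\le M$, equation \eqref{eq} has a solution
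$y\in X_{T_M}$ with $y(0)=y_0$ and $\|y\|_{X_{T_M}}\le R_M$. For any $T>0$,
two solutions in $X_T$ with the same initial value coincide.
\end{theo}

\begin{proof}
For existence take $R_M=C_0(M+1)$ and $T_M\le1$ satisfying \eqref{T}. Given
two solutions, let $[0,t_*]$ be the largest initial interval on which they
agree. If $t_*<T$, apply the above argument from time $t_*$, with $R$
larger than both norms. The solutions then agree slightly beyond $t_*$,
a contradiction.
\end{proof}

\begin{cor}\label{smooth}
The solution constructed in Theorem~\ref{ste} is smooth on
$(0,T_M)\times I$.
\end{cor}

\begin{proof}
Let $T=T_M$. Following \cite{An}, consider the smooth map
\[
\Phi:\R\times X^0_T\to Y_T,\qquad
\Phi(\rho,v)=(y+v)_t-\rho\,\mathcal F(y+v).
\]
It vanishes at $(1,0)$. The operator
$D_v\Phi(1,0)=(\partial_t-\mathcal A)-D\mathcal Q(y)$ is invertible by
Lemma~\ref{linear}, \eqref{small}, \eqref{T} and a Neumann series. The
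implicit function theorem gives, for $\rho$ near $1$, a smooth curve
$\rho\mapsto y_\rho\in X_T$ with $(y_\rho)_t=\rho\mathcal F(y_\rho)$ and
$y_\rho(0)=y_0$. By uniqueness, $y_\rho(t)=y(\rho t)$ whenever both sides
are defined. Fixing $t$ and varying $\rho$, we find that
$y\in C^\infty((0,T);H^1)$.

Put $\mathcal C_j=C^\infty((0,T);H^j(I))$ and omit the index $i$. We know
that $L$ is smooth and that $\theta\in\mathcal C_1$. Suppose that
$\theta\in\mathcal C_j$ for some $j\ge1$. Then $V\in\mathcal C_{j-1}$, and
$\lambda=(x-1)L_t-\int_x^1V\theta_x$ belongs to
$C^\infty((0,T);C^{j-1}(I))$. Therefore
$V_x=L\theta_t-\lambda\theta_x\in\mathcal C_{j-1}$. It follows that
$\theta_x=LV/\psi(\theta)\in\mathcal C_j$, that is,
$\theta\in\mathcal C_{j+1}$. Induction on $j$ completes the proof.
\end{proof}

\section{Maximal solutions of the geometric problem}\label{sec:max}

Every geometric solution $u$ has a constant speed reparametrization
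$\bar u$, defined by
\begin{equation}\label{eta}
\bar u^i\big(t,\eta^i(t,x)\big)=u^i(t,x),\qquad
\eta^i(t,x)=\frac1{L(u^i(t))}\int_0^x|u^i_x(t,\cdot)| .
\end{equation}
This is again a geometric solution. Indeed, the normal velocity does not
depend on the parametrization, and the angles stay continuous in $H^1$
because the diffeomorphisms $\eta^i(t,\cdot)$ vary continuously in $C^1$.
So no further equation has to be solved in order to apply the results of
Section~\ref{sec:ste}.

\begin{theo}\label{geo}
Every admissible network is the initial datum of a maximal geometric
solution, which is unique up to reparametrization.
\end{theo}

\begin{proof}
Parametrized with constant speed, the network defines an element
$y_0\in\HH_1$. Theorem~\ref{ste}, Corollary~\ref{smooth} and
Lemmas~\ref{equiv} and~\ref{flat} give a geometric solution for a short
time.

Conversely, let $u$ be any geometric solution on $[0,T)$ with this initial
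datum. Then $\bar u$ defines a solution $y\in C([0,T);\HH_1)$ of \eqref{eq}
which starts from $y_0$ and is smooth for $t>0$. Let $T'<T$, and let $M$
bound $\|y\|_{H^1}$ on $[0,T']$. Theorem~\ref{ste}, applied from a small
time $\varepsilon>0$, bounds the $X$-norm of $y$ over
$[\varepsilon,\min\{T',T_M\}]$ by $R_M$. Letting $\varepsilon\to0$ we get
$y\in X_{T'}$, so $y$ is determined by $y_0$. Hence any two constant speed
solutions agree where both are defined, and their union is the maximal
solution.
\end{proof}

\section{Main result}\label{sec:main}

Since the time $T_M$ depends only on an $H^1$ bound, the behavior at the
maximal time follows without further estimates.

\begin{theo}\label{main}
Let $u$ be a maximal geometric solution on $[0,T)$, or a H\"older solution
which is maximal among H\"older solutions. If $T<\infty$, then
\begin{equation}\label{limit}
\lim_{t\to T}\ \max_{i}\Big(\frac1{L(u^i(t))}
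+\|\kappa^i_\varphi(t)\|_{L^2}\Big)=+\infty .
\end{equation}
In particular,
\[
\liminf_{t\to T}\ \min_iL(u^i(t))=0\qquad\text{or}\qquad
\limsup_{t\to T}\ \max_i\|\kappa^i_\varphi(t)\|_{L^2}=+\infty .
\]
\end{theo}

\begin{proof}
Let $\theta$ and $L$ be the angles and lengths of $\bar u$. If
\eqref{limit} fails, there are times $t_n\to T$ along which $1/L^i$ and
$\|\kappa^i_\varphi\|_{L^2}$ are bounded for all $i$. By Lemma~\ref{energy}
the numbers $\log L^i(t_n)$ are bounded, and so are
\[
\int_I\theta^i_x(t_n,x)^2\,dx=L^i(t_n)\,\|\kappa^i(t_n)\|^2_{L^2}
\le\frac{L^i(t_n)}{(\min\mu)^2}\,\|\kappa^i_\varphi(t_n)\|^2_{L^2} .
\]
Adding to $\theta$ an integer multiple of the vector $m$ of
Lemma~\ref{curve} changes neither the network nor the component $\Gamma$.
For each $n$ we may thus assume that $\theta(t_n,0)$ lies in the compact
set $g([0,\omega])$. Then $\theta(t_n)$ is bounded in $H^1$, and the
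corresponding elements $y_n\in\HH_1$ satisfy $\|y_n\|_{H^1}\le M$ with $M$
independent of $n$.

Choose $n$ and $T'$ with $T<T'<t_n+T_M$, and solve \eqref{eq} from $y_n$ at
time $t_n$. By Corollary~\ref{smooth} and Lemma~\ref{equiv} we obtain a
constant speed geometric solution on $[t_n,t_n+T_M)$. Since $\bar u$ is
smooth on $[t_n,T)\times I$, the uniqueness part of Theorem~\ref{ste} shows
that the two solutions coincide there. So $\bar u$ extends to a solution
which is smooth on $(0,T']\times I$.

It remains to restore the given parametrization near $t=0$, which we do
with a cut-off as in \cite[\S4]{KNP}. Let $\chi:\R\to[0,1]$ be smooth, with
$\chi=0$ for $t\le T/3$ and $\chi=1$ for $t\ge2T/3$. With $\eta^i$ as in
\eqref{eta}, set
\[
\tilde u^i(t,x)=
\begin{cases}
\bar u^i\big(t,(1-\chi(t))\,\eta^i(t,x)+\chi(t)\,x\big),&0\le t<T,\\
\bar u^i(t,x),&T\le t\le T'.
\end{cases}
\]
A convex combination of increasing diffeomorphisms of $I$ is again one.
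Hence $\tilde u$ is a geometric solution which reparametrizes $u$ on
$[0,T)$. It equals $u$ for $t\le T/3$ and is smooth on $(0,T']\times I$, so
it is a H\"older solution if $u$ is. In both cases $u$ is not maximal, a
contradiction.
\end{proof}

\begin{rem}
The last assertion of Theorem~\ref{main}, for H\"older solutions, is
\cite[Theorem~5.1]{KNP}. The assumption $T<\infty$ is stated in the
abstract of that paper, and stationary networks show that it is needed. Two
separate results of \cite{KNP} are neither used nor reproved here: the
H\"older regularity up to $t=0$ for compatible $C^{2,\alpha}$ data, and the
lower bound for the blow-up rate.
\end{rem}

\appendix
\section{A useful inequality}

\begin{lemma}\label{interp}
There is an absolute constant $C$ such that, for all $T>0$ and $v\in X_T$,
\[
\sup_{0\le t\le T}\|v(t)-v(0)\|_{L^\infty}+\|v_x\|_{L^2(0,T;L^\infty)}
\le C\,T^{1/4}\|v\|_{X_T} .
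\]
\end{lemma}

\begin{proof}
For $f\in H^1(I)$, the fundamental theorem of calculus applied to $|f|^2$
gives $\|f\|_{L^\infty}^2\le3\|f\|_{L^2}\|f\|_{H^1}$. For the first term
take $f=v(t)-v(0)$, which satisfies $\|f\|_{L^2}\le T^{1/2}\|v\|_{X_T}$ and
$\|f\|_{H^1}\le2\|v\|_{X_T}$. For the second take $f=v_x(t)$ and integrate:
\[
\int_0^T\|v_x\|_{L^\infty}^2\,dt
\le3\sup_t\|v\|_{H^1}\int_0^T\|v\|_{H^2}\,dt
\le3\,T^{1/2}\|v\|_{X_T}^2 .\qedhere
\]
\end{proof}

\end{document}
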